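# Near-geometric convergence of adaptive coordinate finite differences for all-electron calculations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite difference scheme for the all-electron Kohn–Sham equations whose self-consistent energy provably converges as $\exp(-cN^{1/3}/\log N)$ in the number $N$ of grid points. The scheme uses one regular grid, an explicit change of coordinates, and point values of the bare Coulomb potential. Its rate is faster than the bound $\exp(-bN^{1/4})$ known for $hp$ finite elements. A stencil of fixed width attains its full order, up to logarithms. We also prove that no change of coordinates resolves Coulomb cusps uniformly at a geometric rate, and that the logarithm is sharp among maps that keep a bond axis straight.

---

Point nuclei limit the accuracy of simple discretizations of the Kohn–Sham equations. The orbitals have cusps, and a plane wave basis of size $N$ consequently leaves an eigenvalue error of order $1/N$ [1]. A recent asymptotic correction improves this to nearly $N^{-5/3}$ [2]. Faster convergence has required bases built around the atoms. Augmented plane waves converge faster than any power of $N$ [3], and exponential convergence has been observed with special spectral elements [4]. The strongest published rate known to us is $\exp(-bN^{1/4})$. Maday and Marcati proved it for graded $hp$ elements with exact integration, for linear problems and for scalar equations with polynomial nonlinearities [5].

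These methods give up the regular grid and the diagonal potential that make finite differences well suited to parallel machines. Gygi showed that curvilinear coordinates can supply local resolution without changing the data layout [6]. Zumbach, Modine and Kaxiras built the real-space ACRES algorithm on this idea, choosing the coordinates in advance from an error indicator [7]; see also Gygi and Galli [8]. More flexible maps have since been developed by Lindsey and Sharma [9] and by Shi *et al.* [10]. To our knowledge, none of these schemes has a proved convergence rate for point nuclei. One obstacle, documented in Ref. [10], is that strong compression spoils the quadrature and lets the computed energy fall below the true one.

Here we give a version of ACRES for which the whole discretization error can be bounded. It has the following properties.

(1) The error of the self-consistent energy in the local density approximation (LDA) is at most $\exp(-cN^{1/3}/\log N)$. This includes the errors of the difference operators, the Poisson equation and all quadratures. The ground state may be degenerate.

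(2) A fixed stencil of order $2p$ gives an error $h^{2p}$ up to logarithms, where $h$ is the grid spacing. Both bounds are uniform in the offset between the nuclei and the grid.

(3) The overlap and the potentials are diagonal, and no integrals are precomputed. Applying the Hamiltonian takes $O(pN)$ operations.

(4) The coordinates are optimal in the sense of Theorem 2 below.

We first specify the model. The cell is $\mathbb T=(\mathbb R/2\pi\mathbb Z)^3$; rescaling another cubic cell changes only positive coefficients. Let $V$ be the periodic Coulomb potential of nuclei at $R_\nu$. Fix finitely many occupations $f_i>0$. For real orthonormal orbitals $\Psi=(\psi_i)$ with density $\rho=\sum f_i\psi_i^2$, the energy is

$$
E(\Psi)=\sum_i f_i\int\Big(\tfrac12|\nabla\psi_i|^2+V\psi_i^2\Big)+\max_\phi\int\Big((\rho-\bar\rho)\phi-\frac{|\nabla\phi|^2}{8\pi}\Big)+\int e(\rho),\tag{1}
$$

where $\bar\rho=\sum f_i/|\mathbb T|$. The maximizer of zero mean is the Hartree potential $U_\rho$. We write $H[\rho]=-\frac12\Delta+V+U_\rho+e'(\rho)$ and $E_0=\min E$.

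We make two assumptions. First, $e\in C^1[0,\infty)$ is real analytic for $\rho>0$, and $|e'(\rho)|\le C(1+\rho^{1/3})$. This covers Dirac exchange with Vosko–Wilk–Nusair or Perdew–Wang correlation. Second, no minimizer has a density that vanishes somewhere. This is automatic when the $f_i$ are the occupations of a ground state of the fractional-occupation model. Every minimizer then obeys the aufbau principle [11], so it occupies the lowest eigenfunction of $H[\rho]$, which is strictly positive.

The grid consists of $N=n^3$ points $\xi_j=\xi_0+hj$, with $n$ odd, $h=2\pi/n$, and any offset $\xi_0$. Four choices define the scheme.

(a) *Coordinates.* Choose $b$ so that the closed balls of radius $3b$ about the nuclei and their periodic images are disjoint. The map $x=\Phi(\xi)$ is the identity outside these balls. Inside one of them, write $\xi=R_\nu+s\omega$ with $|\omega|=1$, put $\tau=s^2/b^2$, and set

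$$
\Phi(\xi)=R_\nu+s\,e^{-G(\tau)}\omega,\qquad G(\tau)=\zeta(\tau)\,n^{3-\tau}\exp(-n^{\tau-5}).\tag{2}
$$

Here $\zeta$ is a fixed smooth nonincreasing function, equal to 1 for $\tau\le8$ and to 0 near $\tau=9$. Placing a Gaussian inside an exponential follows the double exponential quadrature of Takahasi and Mori [12]. Since $m=1-2\tau G'\ge1$, the map is a diffeomorphism. Its Jacobian determinant and inverse metric are given by

$$
|J|=me^{-3G},\qquad |J|g^{\alpha\beta}=e^{-G}\big[m^{-1}\omega_\alpha\omega_\beta+m(\delta_{\alpha\beta}-\omega_\alpha\omega_\beta)\big].\tag{3}
$$

(b) *Overlap and nuclear potential.* We use $(u,v)_h=h^3\sum_j|J|uv$. The potential is sampled as $V(\Phi(\xi_j))$, except that it is set to zero at nodes with $|\xi_j-R_\nu|<h$.

(c) *Laplacian.* Let $D_\alpha$ be the standard centered first derivative of order $2p$, and let $\Delta_\alpha$ be the undivided forward difference. Put $K=p\log n$ and $\kappa=(2^p\log n)^A$, where $A$ is a constant. Define

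$$
a_h(u,u)=h^3\sum_j|J|g^{\alpha\beta}D_\alpha u\,D_\beta u+S(u),\tag{4}
$$

$$
S(u)=\kappa n^2h^3\sum_j\Big[\sum_\alpha(\Delta_\alpha^{p+1}u)^2+(K/n)^{2p+2}u^2\Big].\tag{5}
$$

The stabilizer $S$ resembles Kreiss–Oliger dissipation [13]. It is small on the true orbitals, but it dominates the quadrature and differencing errors of every grid function.

(d) *Energy.* Let $E_{n,p}$ be the minimum of

$$
\sum_i f_i\big[\tfrac12a_h(u_i,u_i)+(Vu_i,u_i)_h\big]+\max_\phi\Big[(\rho-\bar\rho,\phi)_h-\frac{a_h(\phi,\phi)}{8\pi}\Big]+(e(\rho),1)_h\tag{6}
$$

over grid functions with $(u_i,u_j)_h=\delta_{ij}$, where $\rho=\sum f_iu_i^2$. The inner maximum amounts to solving the Poisson equation on the same grid.

**Theorem 1.** *For every sufficiently large $A$ there is a constant $C$, independent of $\xi_0$, such that for $n\ge C$ and $1\le p\le n/(C\log n)$,*

$$
|E_{n,p}-E_0|\le(\log n)^C\Big(\frac{Cp\log n}{n}\Big)^{2p}.\tag{7}
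$$

*In particular, for $p=\lfloor n/(3C\log n)\rfloor$ and large $n$, the error is at most $\exp(-cN^{1/3}/\log N)$.*

*For the operator $H[\rho]$ of an exact minimizer, the $k$-th eigenvalue of the discretization (a)–(c), with sampled potentials, is an upper bound for the exact one. Its error also obeys (7), with $A$ and $C$ depending on $k$.*

The proof starts from the regularity of the orbitals. Let $\mathcal A$ be the algebra of continuous functions that are analytic away from the nuclei and for which $u(R_\nu+r\omega)$ is analytic in $(r,\omega)$ up to and including $r=0$. Call a family in $\mathcal A$ *uniform* if its members extend holomorphically, with a common bound, to fixed complex neighborhoods of $[0,3b]\times S^2$ and of the region at distance at least $b$ from the nuclei. Such a family is uniformly Lipschitz.

**Lemma 1.** *Consider the $H^2$ solutions of*

$$
f_iH[\rho]\psi_i=\sum_j\lambda_{ij}\psi_j+t_i\tag{8}
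$$

*for which $\rho$ takes values in a fixed compact subset of $(0,\infty)$, the $\lambda_{ij}$ are bounded, and the $t_i$ are trigonometric polynomials of bounded degree and size. Then $\psi_i$, $U_\rho$, $e(\rho)$ and $e'(\rho)$ form a uniform family in $\mathcal A$. Every eigenfunction of $H[\rho]$ also lies in $\mathcal A$.*

*Proof.* We use the classical analyticity theorem [14]. If $w$ is a bounded solution of a system $\Delta w=F(y,w)$, and $F$ is holomorphic and bounded on a fixed neighborhood of the graph of $w$, then $w$ is analytic in the interior. Its radius of analyticity and its bound depend only on these data. Away from the nuclei this applies to $w=((\psi_i),U_\rho)$.

Near a nucleus we follow Fournais *et al.* [15]. The quadratic Kustaanheimo–Stiefel map $Y:\mathbb R^4\to\mathbb R^3$ satisfies $|Y(y)|=|y|^2$ and $\Delta(w\circ Y)=4|y|^2(\Delta w)\circ Y$. The factor $|y|^2$ cancels the Coulomb singularity. Thus $w^\sharp(y)=w(R_\nu+Y(y))$ solves a system of the above type for $y\ne0$. The origin is removable because $w^\sharp$ and the right side are bounded, so $w^\sharp$ is analytic there.

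Let $y(\omega)$ be a local analytic section of $Y:S^3\to S^2$. Then $w(R_\nu+t^2\omega)=w^\sharp(t\,y(\omega))$ is analytic and even in $t$. It is therefore analytic in $(t^2,\omega)$, with uniform bounds. An eigenfunction is treated by adding it to the system. ∎

From now on $n$ is large and $K\le n$. The symbol $\Gamma$ denotes any quantity bounded by $(2^p\log n)^C$, with $C$ independent of $n$, $p$, $\xi_0$ and $A$. For $k\in\mathbb Z^3$, $|k|$ is the maximum norm. Put

$$
W_k=(1+|k|/K)^{p+1},\qquad \sigma=n^2(K/n)^{2p+2}.
$$

Since $t\log(1/t)<1/2$ on $(0,1]$, we have $\sigma\ge(K/n)^{4p}\ge e^{-2n/\log n}$. Terms of size $n^Ce^{-n/5}$ are therefore $O(\sigma)$.

**Lemma 2.** *Let $u$ range over a uniform family. Each of*

$$
u\circ\Phi,\qquad |J|\,u\circ\Phi,\qquad |J|g^{\alpha\beta},\qquad |J|^{1/6},\qquad |J|\,V\circ\Phi,
$$

*the last set to zero for $s<h$, can be written as $P+R$ with*

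$$
\sum_kW_k^2|\hat P_k|\le\Gamma,\qquad |R|\le Ce^{-n/5}.\tag{9}
$$

*For $u\circ\Phi$ we also have $|\nabla R|\le Ce^{-n/5}$.*

*Proof.* Call the function $F$. We use three overlapping zones.

For $\tau\le2$ we have $G\ge n/2$, and the derivatives of $G$ are polynomially bounded in $n$. Up to an admissible remainder, $F$ is the constant $u(R_\nu)$ in the first case and zero in the others.

For $\tau\ge6$, $G$ and its first two derivatives are $O(n^Ce^{-n})$. There, and outside the balls, $F$ agrees up to an admissible remainder with its counterpart for $\Phi=\mathrm{id}$. That function is analytic with a fixed radius.

For $1\le\tau\le7$, continue $\tau$ to complex distance $1/(4\log n)$. With $v=n^{\tau-5}$,

$$
m=1+2\tau(\log n)(1+v)G .
$$

If $\operatorname{Re}\tau\le4$, then $|v|\le1/n$, and the arguments of $G$ and $m-1$ have modulus at most $1/4+o(1)$. Hence

$$
\operatorname{Re}G\ge|G|/2,\qquad \operatorname{Re}m\ge1,\qquad |m|\le1+C|G|\log n .
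$$

If $\operatorname{Re}\tau\ge4$, then $G$ and $m-1$ are $O(n^{-1}\log n)$. In both cases the coefficients (3), $|J|^{1/6}$, $|J|/r=me^{-2G}/s$ and $de^{-G}/d\tau$ are holomorphic and $O(\log n)$. A complex displacement of $\xi$ by $c/\log n$ thus moves $(r,\omega)$ by $O(c)$. For small $c$ this stays in the domain of $u$ and of $rV$. So $F$ is holomorphic and $O(\log n)$ within distance $c/\log n$ of this zone.

Let $q=2p+6$. There is a partition of unity subordinate to the zones with $|\partial^\gamma\chi|\le(Cq)^{|\gamma|}$ for $|\gamma|\le q$; these are the Ehrenpreis cutoffs [16]. Use it to glue the analytic pieces into $P$. Cauchy's estimate and the Leibniz rule give $|\partial_\alpha^qP|\le C\log n\,(Cq\log n)^q$. Together with $|P|\le C\log n$, this yields $|\hat P_k|\le\Gamma(1+|k|/K)^{-q}$. Finally, $\sum_k(1+|k|/K)^{-4}\le CK^3\le\Gamma$. ∎

We now compare sums with integrals. Identify a grid function $u$ with its trigonometric interpolant, whose frequencies satisfy $|k|<n/2$. Let $\tilde u=u\circ\Phi^{-1}$ be the corresponding function in physical space, and put $\|u\|_*^2=\sum W_k^2|\hat u_k|^2$. The symbol of $\Delta_\alpha$ has modulus between $4|k_\alpha|/n$ and $2\pi|k_\alpha|/n$, so

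$$
\Gamma^{-1}\kappa\sigma\|u\|_*^2\le S(u)\le\Gamma\kappa\sigma\|u\|_*^2.\tag{10}
$$

**Lemma 3.** *Let $w$ be $V$ or a member of a uniform family. For all grid functions $u,v$,*

$$
\Big|(wu,v)_h-\int w\tilde u\tilde v\Big|+\Big|h^3\sum_j|J|g^{\alpha\beta}D_\alpha uD_\beta v-\int\nabla\tilde u\cdot\nabla\tilde v\Big|\le\Gamma\sigma\|u\|_*\|v\|_*,\tag{11}
$$

$$
(u^6,1)_h^{1/6}\le C\|\tilde u\|_{H^1}+\Gamma\sigma^{1/2}\|u\|_* .\tag{12}
$$

*If $u$ consists of the samples $\psi(\Phi(\xi_j))$ of a member $\psi$ of a uniform family, then*

$$
\|u\|_*\le\Gamma,\qquad\|\tilde u-\psi\|_{H^1}\le\Gamma\sigma.\tag{13}
$$

*Proof.* Write the integrals in the variable $\xi$ and apply Lemma 2 to the coefficients. The remainders $R$, and the omitted part of the Coulomb integral, contribute at most $n^Ce^{-n/5}\|u\|_*\|v\|_*$ to (11). They are likewise negligible in (12) and (13), since $W_k\le e^{Cn/\log n}$ for $|k|<n/2$.

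The quadrature error for $Puv$ comes from frequencies $k,l,l'$ of the three factors with $k+l+l'\in n\mathbb Z^3\setminus\{0\}$. Because $|l|,|l'|<n/2$, both $|k|+|l|$ and $|k|+|l'|$ exceed $n/2$. Therefore

$$
W_k^2W_lW_{l'}\ge(n/2K)^{2p+2}.
$$

For fixed $k$, each of $l,l'$ determines the other. The Cauchy–Schwarz inequality and (9) bound the error by $\Gamma\sigma n^{-2}\|u\|_*\|v\|_*$. This handles the first term of (11).

With $\theta=hl_\alpha$, the symbol of $hD_\alpha$ is

$$
i\sin\theta\sum_{j<p}\frac{4^j(j!)^2}{(2j+1)!}\sin^{2j}(\theta/2).
$$

The coefficients are positive and decreasing, and the infinite series gives $i\theta$. So the symbol of $D_\alpha$ has modulus at most $|l|$, and it differs from $il_\alpha$ by at most $|l|(\pi|l|/n)^{2p}$. Replacing the kinetic sum by an integral thus costs at most $n^2$ times the previous bound. In the integral only triples with $k+l+l'=0$ occur, and for these

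$$
|l|^{2p+1}|l'|\le K^{2p+2}W_kW_lW_{l'} .
$$

Replacing each $D$ by a derivative therefore costs at most $\Gamma\sigma\|u\|_*\|v\|_*$. This proves (11).

For (12), let $F=|J|^{1/6}$ and let $I$ denote interpolation. The Marcinkiewicz–Zygmund inequality $h^3\sum_j|g|^6\le C\int|g|^6$ holds for trigonometric polynomials $g$ of degree below $n/2$ [17]. It bounds the left side of (12) by $C\|I(Fu)\|_6$. Moreover $\|Fu\|_6=\|\tilde u\|_6\le C\|\tilde u\|_{H^1}$, so it remains to estimate $(1-I)(Pu)$.

The function $(1-I)(e^{ik\cdot\xi}u)$ involves only those $\hat u_l$ with $|k+l|>n/2$. Its $L^2$ norm is thus at most $C(2K/n)^{p+1}W_k\|u\|_*$. It has at most $2n^3$ frequencies, so its $L^6$ norm is at most $Cn$ times its $L^2$ norm. Summing against $|\hat P_k|$ proves (12).

For (13), aliasing never increases $|k|$, so $\|IP\|_*\le\sum W_k|\hat P_k|\le\Gamma$. Also

$$
\|IP-P\|_{C^1}\le C\sum_{|k|>n/2}|k||\hat P_k|\le\Gamma\sigma .
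$$

This controls the physical $H^1$ norm, because the coefficients (3) are $O(\log n)$. ∎

Put $\eta=1/\log n$ and $\varepsilon^2=\Gamma\kappa\sigma$, with $\Gamma$ large enough for the finitely many uses below. Then $\varepsilon^2$ is bounded by an expression of the form (7). It tends to zero uniformly in the stated range of $p$ if $C$ is large. We take $A$ so large that (10) turns the right side of (11) into

$$
\eta\,S(u)^{1/2}S(v)^{1/2}.\tag{14}
$$

With $\|u\|_1^2=\|\tilde u\|_{H^1}^2+S(u)$, we then have

$$
a_h(u,u)\ge\|\nabla\tilde u\|_2^2+(1-\eta)S(u),\qquad (u^6,1)_h^{1/6}\le C\|u\|_1 .\tag{15}
$$

Samples of a uniform family have $S=O(\varepsilon^2)$. A fixed trigonometric polynomial in $x$ is entire, so the estimates apply to it with the same $A$, at the price of a constant factor.

*Proof of Theorem 1: upper bound.* Sample an exact minimizer, with density $\rho_0$ and Hartree potential $U$. Lemma 1 applies with $t_i=0$. By (11) and (13), the discrete overlap matrix is $1+O(\Gamma\sigma)$. Symmetric orthonormalization therefore changes the density by $O(\Gamma\sigma)$ at each node. Every term of (6) other than the Hartree term is then within $O(\varepsilon^2)$ of its exact value.

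In the Hartree term put $\phi=U+v$. The part independent of $v$ is within $O(\varepsilon^2)$ of the exact Hartree energy. The rest is

$$
\Big[(\rho-\bar\rho,v)_h-\frac{a_h(U,v)}{4\pi}\Big]-\frac{a_h(v,v)}{8\pi}.
$$

The continuum version of the bracket vanishes, since $-\Delta U=4\pi(\rho_0-\bar\rho)$. By (10), (11), (13) and (15), the bracket is $O(\varepsilon)\,a_h(v,v)^{1/2}$. The maximum over $v$ is thus $O(\varepsilon^2)$, and $E_{n,p}\le E_0+O(\varepsilon^2)$.

*Lower bound.* Error estimates for Kohn–Sham models normally assume a coercive Hessian [18]. We avoid this by comparing the discrete minimizer with a solution of the forced equation (8). It suffices to prove the bound, with a fixed constant, along a subsequence of any admissible sequence $(n,p,\xi_0)$ with $n\to\infty$. Let $u=(u_i)$ minimize (6). Put $\Psi=\tilde u$ and $S=\sum S(u_i)$.

*Step 1: compactness.* Hölder's inequality and (15) give

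$$
(|v|^{8/3},1)_h\le C\|v\|_h^{5/3}\|v\|_1 .\tag{16}
$$

The Hartree term is nonnegative, and $V$ has relative form bound zero with respect to $-\Delta$. With (14)–(16) and the upper bound, this shows that $\|u\|_1$ is bounded. Along a subsequence, $\Psi\to\Psi^\infty$ weakly in $H^1$ and strongly in $L^2$. The limit is orthonormal by (14).

The one-body energy is lower semicontinuous along this sequence, by (14) and (15). So is the Hartree energy: insert a fixed trigonometric polynomial $\phi(x)$ in (6), pass to the limit, and take the supremum over $\phi$.

The exchange-correlation term converges. To see this, approximate $\Psi^\infty$ in $H^1$ by trigonometric polynomials $\Theta$. We have

$$
|e(\rho_u)-e(\rho_\Theta)|\le C(1+|u|+|\Theta|)^{5/3}|u-\Theta| .
$$

By (15), the two grid sums differ by at most $C\|u-\Theta\|_h$, whose upper limit is at most $C\|\Psi^\infty-\Theta\|_2$. The sum for $\Theta$ tends to its integral, because by (11) the quadrature measures converge weakly to $dx$.

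It follows that $E(\Psi^\infty)\le\liminf E_{n,p}\le E_0$. Thus $\Psi^\infty$ is a minimizer.

*Step 2: a comparison state.* Let $\Pi$ project onto the physical plane waves with $|k|\le k_0$, and let $\mu>0$. Both constants are fixed in Step 3. Let $\Psi'$ minimize

$$
E(\Theta)+\mu\|\Pi(\Psi-\Theta)\|_2^2
$$

over orthonormal $\Theta$, and put $z=\Psi-\Psi'$. Comparison with $\Theta=\Psi^\infty$ gives $E(\Psi')\to E_0$ and $\Pi z\to0$. The state $\Psi'$ solves (8) with symmetric $\lambda$ and with $t_i=\mu\Pi z_i\to0$.

Once $|t_i|\le1$, Eq. (8) and Hardy's inequality bound $\lambda$ and $\|\Psi'\|_{H^2}$ independently of $\mu$ and $k_0$. The same bounds show that the exact minimizers form a compact set in the maximum norm. Their densities therefore lie in one interval $[\rho_-,\rho_+]$ with $\rho_->0$. Every uniform limit point of $\Psi'$ is a minimizer, so eventually $\rho_-/2\le\rho'\le2\rho_+$. By Lemma 1, $\Psi'$ and its potentials belong to a uniform family that depends only on the system and on $k_0$.

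*Step 3: comparison of energies.* Let $v$ be $u$ minus the samples of $\Psi'$. At every node,

$$
e(\rho_u)\ge e(\rho')+e'(\rho')(\rho_u-\rho')-C(|v|^2+|v|^{8/3}).
$$

This follows from Taylor's formula for small $|v|$, and from the growth bound on $e'$ otherwise. Insert this inequality in (6), choose $\phi=U_{\rho'}$, and convert sums to integrals by Lemma 3. With $H'=H[\rho']$, and using (16), we obtain

$$
E_{n,p}\ge E(\Psi')+Q+cS-C\|v\|_h\|v\|_1-O(\varepsilon^2),\tag{17}
$$

where $Q=\sum f_i(\langle\psi_i,H'\psi_i\rangle-\langle\psi_i',H'\psi_i'\rangle)$. Equation (8) gives the identity

$$
Q=\sum_if_i\langle z_i,H'z_i\rangle-\sum_{ij}\lambda_{ij}\langle z_i,z_j\rangle+2\mu\|\Pi z\|_2^2+\sum_{ij}\lambda_{ij}\big(\langle\psi_i,\psi_j\rangle-\delta_{ij}\big).
$$

The last sum is $O(\eta S)$ by (14). The first two together are at least $c\|z\|_{H^1}^2-C\|z\|_2^2$. Furthermore, (13) and (14) give

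$$
\|v\|_h^2\le2\|z\|_2^2+2\eta S+O(\varepsilon^2),\qquad\|v\|_1^2\le2\|z\|_{H^1}^2+2S+O(\varepsilon^2).
$$

Apply Young's inequality to the product in (17), and use $E(\Psi')\ge E_0$ and $\eta\to0$. The result is

$$
E_{n,p}-E_0\ge c_1\big(\|z\|_{H^1}^2+S\big)-C_1\|z\|_2^2+2\mu\|\Pi z\|_2^2-O(\varepsilon^2),
$$

where $c_1$ and $C_1$ do not depend on $\mu$, $k_0$ or $A$. Choose $2\mu\ge C_1$ and $c_1k_0^2\ge C_1$. This fixes the uniform family, and hence the required size of $A$. Since $\|z\|_2^2\le\|\Pi z\|_2^2+k_0^{-2}\|z\|_{H^1}^2$, we conclude that $E_{n,p}\ge E_0-O(\varepsilon^2)$.

*Eigenvalues.* Let $\lambda_k$ be the exact eigenvalue. By (14) and (15), for large $n$ the discrete quadratic form of $H[\rho]-\lambda_k$ at $u$ is at least the exact form at $\tilde u$. The map $u\mapsto\tilde u$ is injective, so the min–max principle shows that the $k$-th discrete eigenvalue is at least $\lambda_k$. For the reverse estimate, use the samples of the first $k$ eigenfunctions as trial space. By Lemmas 1 and 3, their Hamiltonian and overlap matrices have errors $O(\varepsilon^2)$. ∎

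It remains to ask whether better coordinates could remove the logarithm. Limits of this kind are known for one-dimensional quadrature [19]. We test a map on a model diatomic molecule with nuclei at $(0,0,0)$ and $(0,0,\pi)$. Its cusps are represented by

$$
d(x)=\big[4\sin^2(x_1/2)+4\sin^2(x_2/2)+\sin^2x_3\big]^{1/2}.
$$

Let $g$ range over the complex linear combinations of $d$ and the $e^{\pm ix_\alpha}$ with $|g|\le1$, and put $u_g=(1-g/2)^{-1}$. For a homeomorphism $\Phi$ of $\mathbb T$, define the resolution error

$$
\mathcal E_n(\Phi)=\sup_g\ \inf_P\|u_g\circ\Phi-P\|_\infty ,
$$

where $P$ ranges over the trigonometric polynomials with $|k|<n/2$. The $u_g$ form a uniform family. By Lemma 2, the map (2) therefore achieves $\mathcal E_n\le e^{-cn/\log n}$.

**Theorem 2.** *(i) No sequence of homeomorphisms $\Phi_n$ satisfies $\mathcal E_n(\Phi_n)\le e^{-cn}$ for some $c>0$ and infinitely many $n$.*

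*(ii) If $\Phi$ maps the bond axis $x_1=x_2=0$ onto itself, as the map (2) does, then $\mathcal E_n(\Phi)\ge e^{-Cn/\log n}$ for large $n$, with an absolute constant $C$.*

*Proof.* Suppose $\mathcal E_n\le e^{-L}$, with $L$ large and, without loss, $L\le n$. Since $g^k=2^k(2\pi)^{-1}\int_0^{2\pi}u_{e^{it}g}\,e^{-ikt}dt$, the function $g^k\circ\Phi$ has an approximant $P_k$ with error at most $2^ke^{-L}$. On the real torus we thus have $|P_k|\le2$ for $k\le L/2$, and $|P_{2k}-P_k^2|\le e^{-L/2}$ for $2k\le L/2$.

Consider the strip $|\operatorname{Im}\xi_\alpha|\le y=L/(6n)$. There, Bernstein's growth bound for trigonometric polynomials gives $|P_k|\le2e^{L/4}$ and $|P_{2k}-P_k^2|\le1$. Let $B_k=\max(1,\frac12\sup|P_k|)$, with the supremum over the strip. Then $B_k^2\le B_{2k}$. Iterating up to the power of two in $(L/4,L/2]$ gives $B_1\le e$. Hence

$$
|P_1-g\circ\Phi|\le2e^{-L}\ \text{ on }\mathbb T,\qquad |P_1|\le6\ \text{ on the strip}.\tag{18}
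$$

For (ii), note that $d=|\sin x_3|$ on the axis. For one choice of sign in $g=(d\pm\sin x_3)/4$, the function $g\circ\Phi$ vanishes on an axial interval of length at least $\pi$. It equals $1/2$ elsewhere on the axis. Restrict $P_1$ to the complexified axis. Apply the two-constants theorem in a disc of radius $y$ centered at the midpoint of that interval, and then the three-circles theorem along a chain of $O(1/y)$ such discs. This gives $1/4\le6\exp(-cLe^{-C/y})$. Therefore $L\log L\le Cn$, and $L\le Cn/\log n$.

For (i), the width $y$ is bounded below. By (18) and Montel's theorem, a subsequence of the $\Phi_n$ converges uniformly to a map $\Phi$ of degree $\pm1$ such that both $\Phi$ and $d\circ\Phi$ are real analytic. On the preimage $\Omega$ of a small ball about the origin, put

$$
X=\big(2\sin(\Phi_1/2),\,2\sin(\Phi_2/2),\,\sin\Phi_3\big),\qquad
M=\begin{pmatrix}|X|+X_3&X_1-iX_2\\X_1+iX_2&|X|-X_3\end{pmatrix}.
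$$

Since $|X|=d\circ\Phi$, the matrix $M$ is analytic. Its determinant vanishes, and it is not zero on any open set.

Complex-valued analytic germs form a unique factorization domain, and coprime germs remain coprime at nearby points [20]. Near any point of $\Omega$, divide a nonzero column of $M$ by the greatest common divisor of its entries. Both columns are analytic multiples of the resulting vector, and two such vectors differ on overlaps by a nonvanishing analytic factor. These factors define a complex line bundle on all of $\Omega$.

Where $X\ne0$, this bundle is the range of $M$, which is the pullback of the Hopf bundle by $X/|X|$. On a small regular level surface $|X|=t$, its Chern number is therefore $\pm\deg\Phi=\pm1$. But the bundle extends over the compact region $|X|\le t$ that this surface bounds, so the Chern number is zero. This contradiction proves (i). ∎

Table I compares the result with earlier rigorous rates. To reach an energy error $e^{-L}$, the present scheme needs $O(L^3\log^3L)$ grid points, whereas the $hp$ bound requires $O(L^4)$ unknowns. Theorem 1 also restores, for a fixed potential, the upper bound property of the eigenvalues that was lost in Ref. [7]. A different remedy for uniform grids was proposed in Ref. [21].

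**Table I.** Proved error bounds for point nuclei with $N$ unknowns per orbital.

| Method | Error | Regular grid | Diagonal potential |
|---|---|---|---|
| Plane waves [1] | $N^{-1}$ | yes | no |
| Corrected plane waves [2] | nearly $N^{-5/3}$ | yes | no |
| Augmented plane waves [3] | any power of $1/N$ | no | no |
| $hp$ elements [5] | $\exp(-bN^{1/4})$ | no | no |
| This work, fixed $p$ | $N^{-2p/3}(\log N)^{C+2p}$ | yes | yes |
| This work, $p\sim n/\log n$ | $\exp(-cN^{1/3}/\log N)$ | yes | yes |

These results are asymptotic, and we report no computations. The constants, including the threshold for $A$, depend on the system and have not been evaluated. Theorem 1 concerns the global minimum of (6). It does not bound the cost of finding that minimum, and the strong compression and stiff stabilizer will call for preconditioning. Gradient-corrected functionals and the piecewise Perdew–Zunger fit fall outside our assumptions. Theorem 2 limits what a mapped grid can resolve in the maximum norm, and is not a lower bound on the energy error of a particular molecule.

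---

[1] M.-S. Dupuy, arXiv:1810.01329.

[2] Y. Li and S. Shao, arXiv:2606.01718.

[3] H. Chen and R. Schneider, ESAIM Math. Model. Numer. Anal. **49**, 755 (2015). For a recent hybrid method see B. Lai, X. Meng, and X. Li, arXiv:2605.24829.

[4] P. F. Batcho, Phys. Rev. E **61**, 7169 (2000); Y. Guo, L. Jia, H. Chen, H. Li, and Z. Zhang, Commun. Comput. Phys. **29**, 1541 (2021).

[5] Y. Maday and C. Marcati, arXiv:1810.09010 and arXiv:1912.07483.

[6] F. Gygi, Europhys. Lett. **19**, 617 (1992); Phys. Rev. B **48**, 11692 (1993).

[7] G. Zumbach, N. A. Modine, and E. Kaxiras, Solid State Commun. **99**, 57 (1996); N. A. Modine, G. Zumbach, and E. Kaxiras, Phys. Rev. B **55**, 10289 (1997).

[8] F. Gygi and G. Galli, Phys. Rev. B **52**, R2229 (1995).

[9] M. Lindsey and S. Sharma, arXiv:2407.06171.

[10] Z. Shi, J. Zhao, T. Li, S. G. Dale, M. Lin, G. Vignale, and K. Kawaguchi, arXiv:2612.47930.

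[11] A. Anantharaman and E. Cancès, Ann. Inst. H. Poincaré C **26**, 2425 (2009). The first-order condition says that the density matrix minimizes $\operatorname{Tr}H[\rho]\gamma$. On the torus the spectrum is discrete, so finitely many levels are filled, starting from the lowest.

[12] H. Takahasi and M. Mori, Publ. Res. Inst. Math. Sci. **9**, 721 (1974).

[13] H.-O. Kreiss and J. Oliger, *Methods for the Approximate Solution of Time Dependent Problems* (GARP Publ. Ser. 10, 1973).

[14] C. B. Morrey, Amer. J. Math. **80**, 198 (1958); A. Friedman, J. Math. Mech. **7**, 43 (1958).

[15] S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, and T. Østergaard Sørensen, arXiv:0806.1004 and arXiv:0812.1429.

[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Sec. 1.4.

[17] A. Zygmund, *Trigonometric Series* (Cambridge, 1959), Ch. X, Sec. 7. The inequality is applied in each variable.

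[18] E. Cancès, R. Chakir, and Y. Maday, ESAIM Math. Model. Numer. Anal. **46**, 341 (2012); H. Chen, X. Gong, L. He, Z. Yang, and A. Zhou, arXiv:1108.1891.

[19] M. Sugihara, Numer. Math. **75**, 379 (1997).

[20] P. Griffiths and J. Harris, *Principles of Algebraic Geometry* (Wiley, 1978), Ch. 0, Sec. 1.

[21] P. Maragakis, J. Soler, and E. Kaxiras, Phys. Rev. B **64**, 193101 (2001).
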